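\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Partial data uniqueness for the nonlinear magnetic Schr\"odinger equation]
{A short proof of partial data uniqueness for the nonlinear magnetic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
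Lai, Uhlmann and Yan showed that Neumann measurements on an arbitrary open part
of the boundary determine the time-dependent potentials and the polynomial
nonlinearity of a magnetic Schr\"odinger equation, under a gauge condition and
assumptions near the boundary. We give a short, self-contained proof. It applies
one linear uniqueness statement twice, first to the potentials and then to the
nonlinearity. It needs neither multi-parameter linearization nor resonant
interactions of waves. We also make explicit a connectivity condition on which
the original proof relies, and we remove it in dimension three and higher when
the measurements are taken on the outer boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $T>0$ and a bounded domain $\Omega\subset\R^n$, $n\ge2$, with smooth
boundary. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\p\Omega$. This paper
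concerns the initial boundary value problem
\begin{equation}\label{IBVP}
\left\{\begin{array}{rcll}
(i\p_t+\Delta_A+q)u&=&N(t,x,u,\overline u)&\text{in }Q,\\
u&=&f&\text{on }\Sigma,\\
u&=&0&\text{on }\{0\}\times\Omega,
\end{array}\right.
\end{equation}
in which $\Delta_A=(\nabla+iA)^2$, the potentials $A(t,x)$ and $q(t,x)$ are
real, and, for some integer $M\ge2$,
\begin{equation}\label{N}
N(t,x,u,\overline u)=\sum_{\substack{\sigma\ge1,\ \beta\ge0\\ 2\le\sigma+\beta\le M}}
B_{\sigma\beta}(t,x)\,u^\sigma\overline u^{\beta}.
\end{equation}
The cubic term $B_{21}|u|^2u$ of the Gross--Pitaevskii equation is an example.

Measurements are made on $\Sigma^\sharp=(0,T)\times\Gamma$, where
$\Gamma\subset\p\Omega$ is open and nonempty. They are encoded in the partial
Dirichlet-to-Neumann (DN) map
\[
\Lambda^\sharp_{A,q,N}f=\nu\cdot(\nabla+iA)u|_{\Sigma^\sharp},
\]
with $\nu$ the outer unit normal. We use only data $\varepsilon f$, where
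$f\in C^\infty(\overline\Sigma)$ vanishes near $t=0$ and $\varepsilon>0$ is
sufficiently small, depending on $f$. Proposition~\ref{prop:nonlinear} solves
\eqref{IBVP} for such data, and equality of two DN maps will mean equality on
them. These data lie in the Sobolev ball on which the map is defined in
\cite{LUY}, so equality in the sense of \cite{LUY} implies equality in ours.

The inverse problem is to recover $A$, $q$ and $N$ from $\Lambda^\sharp_{A,q,N}$.
Gauge transformations leave the map unchanged, and we exclude them by
prescribing $\nabla\cdot A$, as in \cite{KS}.

For the stationary magnetic equation, uniqueness up to gauge goes back to
\cite{Sun,NSU}. Ammari and Uhlmann \cite{AU} observed that, for a potential
known near the boundary, unique continuation reduces partial data to full data.
Nonlinear equations are usually treated by linearization, either to first order
\cite{Isakov} or to higher order \cite{KLU,FO,LLLS,KU}.

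For the linear dynamical equation, time-dependent electromagnetic potentials
were determined by Eskin \cite{Eskin}. Stability was proved in \cite{KS} for
full data and in \cite{BF} for partial data. Power nonlinearities were studied
in \cite{LOSST,LLZ}, and the problem above was solved by Lai, Uhlmann and Yan
\cite{LUY}. Since then, \cite{KLV} has treated nonlinearities holomorphic in
$u$, \cite{KNV} has given reconstruction formulas from full data for a
homogeneous nonlinearity, and \cite{AZ} has proved stability for a coupled
system. These three papers, like \cite{LUY}, use higher order linearization.

\subsection{Main results}
Let $\cO$ be a relatively open neighborhood of $\p\Omega$ in $\overline\Omega$.
Consider the condition
\begin{equation}\tag{H}\label{H}
\text{every component of $\p\Omega$ is joined to $\Gamma$ by a path in $\cO$.}
\end{equation}
It holds for all $\Gamma$ and $\cO$ when $\p\Omega$ is connected.

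\begin{theorem}\label{thm:main}
Assume \eqref{H}. For $j=1,2$, let $A_j\in C^\infty(\overline Q;\R^n)$ and
$q_j\in C^\infty(\overline Q;\R)$ vanish on $(0,T)\times\cO$, and let $N_j$ be
of the form \eqref{N} with coefficients
$B_{j,\sigma\beta}\in C^\infty(\overline Q;\C)$. Suppose that
$\nabla\cdot A_1=\nabla\cdot A_2$ in $Q$ and that
$B_{1,\sigma\beta}=B_{2,\sigma\beta}$ on $(0,T)\times\cO$ for all
$\sigma,\beta$. If $\Lambda^\sharp_{A_1,q_1,N_1}=\Lambda^\sharp_{A_2,q_2,N_2}$,
then
\[
A_1=A_2,\qquad q_1=q_2,\qquad B_{1,\sigma\beta}=B_{2,\sigma\beta}
\quad\text{in $Q$, for all }\sigma,\beta.
\]
\end{theorem}

In \cite[Theorem 1.1]{LUY} the coefficients $B_{j,\sigma\beta}$ are real, and
$\Omega$ is assumed simply connected in place of \eqref{H}. That assumption
makes $\p\Omega$ connected if $n=2$. It does so in every dimension if
``simply connected'' is understood to exclude cavities, that is, bounded
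components of $\R^n\setminus\overline\Omega$. With this reading,
Theorem~\ref{thm:main} contains the theorem of \cite{LUY}.

If the term means only $\pi_1(\Omega)=0$, then for $n\ge3$ it admits domains,
such as a spherical shell, for which \eqref{H} can fail. The unique continuation
step of \cite{LUY} then breaks down; see Remark~\ref{rem:shell}. An additional
argument covers these domains as long as $\Gamma$ meets the outer boundary, by
which we mean the boundary of the unbounded component of
$\R^n\setminus\overline\Omega$.

\begin{theorem}\label{thm:cavities}
Let $n\ge3$. In Theorem~\ref{thm:main}, condition \eqref{H} may be replaced by
the assumption that $\Gamma$ meets the outer boundary of $\Omega$.
\end{theorem}

One configuration allowed by the literal wording of \cite{LUY} is proved
neither there nor here: $n\ge3$, condition \eqref{H} fails, and $\Gamma$ lies
entirely on the walls of cavities.

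The simplification is the following. In \cite{LUY}, the terms of degree $m$ are
reached by differentiating in $m$ parameters, through two nested inductions.
They are then separated by intersecting $m+1$ concentrated waves, whose
frequencies must satisfy one resonance relation and avoid all the others. We
instead scale a single datum, which exposes the lowest degree part $P$ of
$N_1-N_2$. For each solution $v$ of the linear equation, the function
$\p_uP(v)$ turns out to act as a linear potential that the measurements cannot
see. The statement that already recovers $A$ and $q$ forces it to vanish
pointwise, and what remains is algebra. For example, if
$P(u)=\tB_{20}u^2+\tB_{11}u\overline u$, we obtain
\[
2\tB_{20}v+\tB_{11}\overline v=0\quad\text{in }Q,
\]
and replacing $v$ by $iv$ separates the two coefficients.

The linear part is shorter too. Holmgren's theorem replaces the quantitative
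continuation estimate of \cite{BF}. One family of geometric optics solutions
suffices, and one energy estimate gives all the regularity needed for the
forward problem. Apart from Holmgren's theorem, we quote only basic facts on
Sobolev spaces and elliptic regularity.

The tools themselves are known. Freezing all but two factors in a product of
solutions is a standard device for semilinear elliptic equations
\cite{FO,LLLS,KU}, and regarding $\p_uN$ as a potential is the idea of
\cite{Isakov}. The geometric optics construction follows \cite{KS,LUY}, and the
use of continuation near the boundary follows \cite{AU,BF,LUY}. Recovering $A$
from the exponentials of its line integrals is also classical; compare
\cite{Eskin}. Our contribution is the reduction of the whole theorem to
Proposition~\ref{prop:key}, together with Theorem~\ref{thm:cavities}.

\subsection{Outline}
Section~\ref{sec:forward} solves the forward problem, and Section~\ref{sec:GO}
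constructs the geometric optics solutions. Section~\ref{sec:linear} proves the
linear uniqueness statement and recovers $A$ and $q$.
Section~\ref{sec:nonlinear} recovers $N$ and finishes the proof of
Theorem~\ref{thm:main}. Appendix~\ref{sec:cavities} is needed only for
Theorem~\ref{thm:cavities}.

\section{Preliminary results and the forward problem}\label{sec:forward}

\subsection{Function spaces and notations}
In this section and the next, $A$, $q$, $N$ denote one set of coefficients as in
Theorem~\ref{thm:main}. Coefficients that vanish on $(0,T)\times\cO$ are
extended by zero to $[0,T]\times\R^n$. Write
\[
L=i\p_t+\Delta+R,\qquad R=2iA\cdot\nabla+i\nabla\cdot A-|A|^2+q.
\]
Let $\cC^+$ and $\cC^-$ consist of the functions in $C^\infty(\overline Q)$ that
vanish near $t=0$ and near $t=T$, respectively, and set
\[
\cV^\pm=\{v\in\cC^\pm:\ Lv=0\}.
\]
Fix an integer $\kappa>(n+1)/2$, and let $\cH$ be the closure of $\cC^+$ in
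$H^{2\kappa}(Q)$. This space embeds in $C^1(\overline Q)$. It is an algebra with
continuous multiplication, and it is stable under conjugation and under
multiplication by $C^\infty(\overline Q)$. Norms and inner products without a
subscript are those of $L^2(\Omega)$.

\subsection{Well-posedness for the linear equation}
Since $A$ and $q$ are real, $\langle Rw,w\rangle$ is real for
$w\in H^1_0(\Omega)$. Hence
\begin{equation}\label{energy}
\frac{d}{dt}\|w\|^2=2\operatorname{Im}\langle Lw,w\rangle
\qquad\text{if }w\in H^2(Q),\ w|_\Sigma=0.
\end{equation}

\begin{prop}\label{prop:linear}
For $F\in\cC^\pm$ there is a unique $w=G^\pm F\in\cC^\pm$ with $Lw=F$ and
$w|_\Sigma=0$. For every integer $k\ge0$,
\[
\|G^\pm F\|_{H^k(Q)}\le C_k\|F\|_{H^k(Q)}.
\]
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{energy}. Time reversal combined with conjugation
exchanges the two signs, so we take $F\in\cC^+$ and use Galerkin's method, as in
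\cite[Chapter 3]{LM}. Let $\Pi$ be the orthogonal projection onto the first $d$
Dirichlet eigenfunctions of $\Delta$. In its range, solve the linear system of
ordinary differential equations
\[
i\p_tw+\Delta w+\Pi Rw=\Pi F,\qquad w(0)=0.
\]
The solution is smooth and vanishes on any interval $[0,t_0]$ on which $F$ does.
Its derivatives $w_j=\p_t^jw$ satisfy
\[
iw_{j+1}+\Delta w_j+\Pi Rw_j=\Pi g_j,\qquad
\|g_j\|\lesssim\|\p_t^jF\|+\sum_{l<j}\|w_l\|_{H^1(\Omega)},
\]
with constants independent of $d$. Pair this equation with $w_j$. The imaginary
and real parts give, respectively,
\[
\frac{d}{dt}\|w_j\|^2\le2\|g_j\|\|w_j\|,\qquad
\|w_j\|_{H^1(\Omega)}\lesssim\|w_{j+1}\|+\|w_j\|+\|g_j\|.
\]
Put $E=\sum_{j\le k}\|w_j\|^2$ and $E_F=\sum_{j\le k}\|\p_t^jF\|^2$. By induction
on $j$, the second inequality bounds $\|w_j\|^2_{H^1(\Omega)}$ for $j<k$, and
$\|g_j\|^2$ for $j\le k$, by $C(E+E_F)$. The first then gives
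$E'\lesssim E+E_F$. By Gronwall's lemma,
\begin{equation}\label{mixed}
\|\p_t^jw\|_{L^2(0,T;H^s(\Omega))}\lesssim\|F\|_{H^k(Q)},\qquad j+s\le k,
\end{equation}
holds for $s=0,1$ and every $k$.

Let $d\to\infty$ along a subsequence converging weakly in
$H^1(0,T;H^1_0(\Omega))$. The limit, again called $w$, solves $Lw=F$, vanishes
near $t=0$, and inherits these bounds. Now apply the elliptic regularity
estimate $\|h\|_{H^s(\Omega)}\lesssim\|\Delta h\|_{H^{s-2}(\Omega)}$, valid for
$h\in H_0^1(\Omega)$ and $s\ge2$, to
\[
\Delta\p_t^jw=\p_t^j(F-i\p_tw-Rw).
\]
This gives \eqref{mixed} for all $s$, by induction on $s$. As $k$ is arbitrary,
$w$ is smooth.
\end{proof}

We write $G=G^+$ and extend it by continuity to a bounded operator on $\cH$.
Every $f\in C^\infty(\overline\Sigma)$ vanishing near $t=0$ is the trace of an
element of $\cV^+$: extend $f$ to $U\in\cC^+$ and take $U-GLU$.

\subsection{Well-posedness for the nonlinear equation}
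Abbreviate $N(t,x,u,\overline u)$ to $N(u)$. All its terms have degree at least
two, so on the unit ball of $\cH$,
\begin{equation}\label{lip}
\|N(u)-N(u')\|_{\cH}\lesssim(\|u\|_{\cH}+\|u'\|_{\cH})\|u-u'\|_{\cH}.
\end{equation}

\begin{prop}\label{prop:nonlinear}
Let $v\in\cV^+$. For small $\varepsilon>0$, problem \eqref{IBVP} with datum
$\varepsilon v|_\Sigma$ has a unique solution $u\in H^{2\kappa}(Q)$. It belongs
to $\cH$, and
\begin{equation}\label{duhamel}
u=\varepsilon v+GN(u)=\varepsilon v+O(\varepsilon^2)\quad\text{in }\cH.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{lip}, the map $u\mapsto\varepsilon v+GN(u)$ is a contraction of the
closed ball of radius $2\varepsilon\|v\|_{\cH}$ in $\cH$. Its fixed point solves
\eqref{IBVP} and satisfies \eqref{duhamel}. Solutions in $H^{2\kappa}(Q)$ are
bounded, so the difference $w$ of two of them obeys $|Lw|\le C|w|$. It vanishes
by \eqref{energy} and Gronwall's lemma.
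\end{proof}

\section{Geometric optics solutions}\label{sec:GO}

Given a unit vector $\omega$, write $x=y+s\omega$ with $y\in\omega^\perp$ and
$s\in\R$. For $\rho\ge1$ set
\[
\Phi=\rho s-\rho^2t,\qquad
\psi(t,y+s\omega)=\int_{-\infty}^s\omega\cdot A(t,y+s'\omega)\,ds'.
\]
A function $b\in C_c^\infty((0,T)\times\omega^\perp)$ will be regarded as a
function of $(t,x)$ that does not depend on $s$.

\begin{prop}\label{prop:GO}
For every such $b$ there are solutions $v^\pm\in\cV^\pm$ of the form
\[
v^\pm=e^{i\Phi}\big(be^{-i\psi}+r^\pm\big),\qquad
\|r^\pm\|_{C^1(\overline Q)}=O(\rho^{-1}).
\]
They vanish on $\Sigma\setminus\supp b$.
\end{prop}

\begin{proof}
Since $\p_s\psi=\omega\cdot A$, we have
\[
e^{-i\Phi}L(e^{i\Phi}a)=La+2i\rho\,e^{-i\psi}\p_s(e^{i\psi}a).
\]
Define smooth amplitudes, all supported in $\supp b$, by
\[
a_0=be^{-i\psi},\qquad
a_{l+1}=\frac i2\,e^{-i\psi}\int_0^s(e^{i\psi}La_l)(t,y+s'\omega)\,ds'.
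\]
Let $J=4\kappa+3$ and
$U=e^{i\Phi}\sum_{l=0}^J\rho^{-l}a_l\in\cC^+\cap\cC^-$. The sum for $LU$
telescopes to $\rho^{-J}e^{i\Phi}La_J$. Each derivative of $e^{i\Phi}$ costs at
most $\rho^2$, so $\|LU\|_{H^{2\kappa}(Q)}=O(\rho^{-3})$.
Proposition~\ref{prop:linear} and the Sobolev embedding give
$\|e^{-i\Phi}G^\pm LU\|_{C^1(\overline Q)}=O(\rho^{-1})$. Take
$v^\pm=U-G^\pm LU$.
\end{proof}

\section{Recovery of the magnetic and electric potentials}\label{sec:linear}

Let $(A_j,q_j)$, $j=1,2$, satisfy the conditions on the coefficients in
Theorem~\ref{thm:main}, and attach the index $j$ to the corresponding $L$, $G$,
$\cV^\pm$ and $\psi$. Put $\tA=A_1-A_2$. We study operators
\[
D=2i\tA\cdot\nabla+c,\qquad c\in C^\infty(\overline Q;\C),\quad
c=0\text{ on }(0,T)\times\cO,
\]
that are invisible from $\Gamma$, in the sense that
\begin{equation}\label{invisible}
\p_\nu G_2Dv=0\ \text{ on }\Sigma^\sharp\qquad\text{for all }v\in\cV_1^+.
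\end{equation}

\subsection{An integral identity}
We use Holmgren's theorem in the following form
\cite[Theorem 8.6.8]{Hormander}. Let $X_1\subset X_2$ be open convex sets, and
consider a differential operator with constant coefficients such that every
characteristic hyperplane meeting $X_2$ also meets $X_1$. Then a distribution in
$X_2$ that is annihilated by the operator and vanishes in $X_1$ vanishes in
$X_2$.

\begin{lemma}\label{lem:holmgren}
Let $\cO'$ be a component of $\cO$, and let $w\in C^\infty(\overline Q)$ solve
$(i\p_t+\Delta)w=0$ in $(0,T)\times\cO'$. Suppose that either
\begin{itemize}
\item[(a)] $w=0$ on $(0,T)\times V$ for some nonempty open $V\subset\cO'$, or
\item[(b)] $\cO'$ meets $\Gamma$, and $w=\p_\nu w=0$ on $\Sigma^\sharp$.
\end{itemize}
Then $w=0$ on $(0,T)\times\cO'$.
\end{lemma}

\begin{proof}
The characteristic hyperplanes of $i\p_t+\Delta$ are those on which $t$ is
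constant. Holmgren's theorem therefore applies to $X_j=(0,T)\times V_j$ for any
balls $V_1\subset V_2$. A chain of balls in the connected open set
$\cO'\cap\Omega$ proves (a). In case (b), take a small ball $V_2$ centered at a
point of $\Gamma\cap\cO'$. The extension of $w$ by zero solves the equation in
$(0,T)\times V_2$, because its Cauchy data vanish. Choosing
$V_1\subset V_2\setminus\overline\Omega$ reduces (b) to (a).
\end{proof}

The next lemma is the only place where \eqref{H} is used.

\begin{lemma}\label{lem:identity}
If \eqref{H} and \eqref{invisible} hold, then
\begin{equation}\label{identity}
\int_Q(Dv)\,\overline z\,dx\,dt=0\qquad
\text{for all }v\in\cV_1^+,\ z\in\cV_2^-.
\end{equation}
\end{lemma}

\begin{proof}
The function $w=G_2Dv$ solves $(i\p_t+\Delta)w=0$ in $(0,T)\times\cO$ and has
zero Cauchy data on $\Sigma^\sharp$. By Lemma~\ref{lem:holmgren} and \eqref{H},
it vanishes near $\Sigma$. Moreover, $w$ vanishes near $t=0$ and $z$ near $t=T$.
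Integration by parts gives
$\int_Q(L_2w)\overline z=\int_Qw\,\overline{L_2z}=0$.
\end{proof}

\begin{remark}\label{rem:shell}
Continuation from $\Gamma$ to the whole boundary needs a condition such as
\eqref{H}. Take $\Omega=\{1<|x|<4\}\subset\R^3$, with $\Gamma$ in the outer
sphere, $\cO=\overline\Omega\setminus\{2\le|x|\le3\}$ and $A=0$, $q=0$. Let
$v\in\cV^+$ have zero trace on the inner sphere and nonzero trace on the outer
one. By Holmgren's theorem, $v$ vanishes on no open cylinder $(0,T)\times V$.
Let $\chi(x)$ be smooth, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$.
Then $\chi v$ solves the free equation over $\cO$, and has zero initial data,
zero Dirichlet data and zero Neumann data on $\Sigma^\sharp$. Yet it does not
vanish near the inner sphere. These are the properties from which vanishing is
inferred in the proofs of \cite[Propositions 4.1 and 5.1]{LUY}.
\end{remark}

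\subsection{Recovery of $A$ and $q$}

\begin{prop}\label{prop:key}
If \eqref{H} and \eqref{invisible} hold, then $\tA=0$ and $c=0$.
\end{prop}

\begin{proof}
Insert in \eqref{identity} the solutions of Proposition~\ref{prop:GO}, with the
same $\omega$, $b$ and $\rho$:
\[
v=e^{i\Phi}\big(be^{-i\psi_1}+O(\rho^{-1})\big),\qquad
z=e^{i\Phi}\big(be^{-i\psi_2}+O(\rho^{-1})\big).
\]

\textbf{Step 1: $\tA=0$.}
Put $\widetilde\psi=\psi_1-\psi_2$ and
$I(t,y)=\int_\R\omega\cdot\tA(t,y+s\omega)\,ds$. Divide \eqref{identity} by
$-2\rho$ and let $\rho\to\infty$. Since
$(\omega\cdot\tA)e^{-i\widetilde\psi}=i\p_se^{-i\widetilde\psi}$, we obtain
\[
0=\int_Q|b|^2(\omega\cdot\tA)e^{-i\widetilde\psi}\,dx\,dt
=i\int_0^T\!\!\int_{\omega^\perp}|b|^2\big(e^{-iI}-1\big)\,dy\,dt.
\]
As $b$ is arbitrary, $I$ takes values in $2\pi\mathbb Z$. It is continuous and
vanishes for large $|y|$, so $I=0$.

Take the Fourier transform of $I$ in $y$. It shows that the spatial Fourier
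transform $\mathcal F\tA$ satisfies $\omega\cdot\mathcal F\tA(t,\xi)=0$ whenever
$\omega\perp\xi$. Thus $\mathcal F\tA(t,\xi)$ is a multiple of $\xi$ for
$\xi\neq0$. The condition $\nabla\cdot\tA=0$ gives
$\xi\cdot\mathcal F\tA(t,\xi)=0$, and so $\tA=0$.

\textbf{Step 2: $c=0$.}
Now $D=c$ and $\psi_1=\psi_2$, so the limit of \eqref{identity} is
$\int_Qc|b|^2\,dx\,dt=0$. Hence $\int_\R c(t,y+s\omega)\,ds=0$ for all $t$, $y$
and $\omega$. It follows that $\mathcal Fc(t,\cdot)$ vanishes on every
hyperplane $\omega^\perp$. These cover $\R^n$ because $n\ge2$.
\end{proof}

\begin{theorem}\label{thm:linear}
Under the hypotheses of Theorem~\ref{thm:main}, $A_1=A_2$ and $q_1=q_2$.
\end{theorem}

\begin{proof}
The operator $D=L_1-L_2$ has the form considered above. If $v\in\cV_1^+$, then
$v+G_2Dv$ belongs to $\cV_2^+$ and has the same trace as $v$. By
\eqref{duhamel}, the solutions of the two nonlinear problems with datum
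$\varepsilon v|_\Sigma$ satisfy
\[
u_2-u_1=\varepsilon G_2Dv+O(\varepsilon^2)\quad\text{in }C^1(\overline Q).
\]
Since $A_j=0$ on $\Sigma$, equality of the DN maps says that
$\p_\nu(u_2-u_1)=0$ on $\Sigma^\sharp$. This gives \eqref{invisible}, and
Proposition~\ref{prop:key} yields $L_1=L_2$.
\end{proof}

\section{Recovery of the nonlinear coefficients}\label{sec:nonlinear}

We keep the hypotheses of Theorem~\ref{thm:main}. By Theorem~\ref{thm:linear},
the index can be dropped from $L$, $G$ and $\cV^+$.

\subsection{The lowest degree at which $N_1$ and $N_2$ differ}
Put $\tB_{\sigma\beta}=B_{1,\sigma\beta}-B_{2,\sigma\beta}$ and suppose that
$N_1\ne N_2$. Let $m\ge2$ be the least degree that occurs in $N_1-N_2$, and let
\[
P(u)=\sum_{\sigma+\beta=m}\tB_{\sigma\beta}\,u^\sigma\overline u^\beta
\]
be the part of that degree.

\begin{lemma}\label{lem:lowest}
For every $v\in\cV^+$, we have $\p_\nu GP(v)=0$ on $\Sigma^\sharp$.
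\end{lemma}

\begin{proof}
Let $u_1,u_2$ be the solutions with datum $\varepsilon v|_\Sigma$. By
\eqref{duhamel},
\[
u_1-u_2=G\big(N_1(u_1)-N_1(u_2)\big)+G\big((N_1-N_2)(u_2)\big).
\]
In $\cH$, the first term is $O(\varepsilon\|u_1-u_2\|_{\cH})$ by \eqref{lip},
and the second is $\varepsilon^mGP(v)+O(\varepsilon^{m+1})$. Absorbing the first
term gives $\|u_1-u_2\|_{\cH}=O(\varepsilon^m)$, and therefore
\[
u_1-u_2=\varepsilon^mGP(v)+O(\varepsilon^{m+1}).
\]
Take normal derivatives on $\Sigma^\sharp$, divide by $\varepsilon^m$ and let
$\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to show that the supposition $N_1\neq N_2$ is impossible. Fix
$v\in\cV^+$ and set
\[
c=\p_uP(v)=\sum_{\sigma+\beta=m}\sigma\,\tB_{\sigma\beta}\,
v^{\sigma-1}\overline v^\beta.
\]
This function is smooth and vanishes on $(0,T)\times\cO$. For $h\in\cV^+$ and
$\lambda\in\C$, Lemma~\ref{lem:lowest} gives $\p_\nu GP(v+\lambda h)=0$ on
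$\Sigma^\sharp$. The left side is a polynomial in $\lambda$ and
$\overline\lambda$, and its coefficient of $\lambda$ is $\p_\nu G(ch)$. Hence
\[
\p_\nu G(ch)=0\ \text{ on }\Sigma^\sharp\qquad\text{for all }h\in\cV^+.
\]
This is \eqref{invisible} with $L_1=L_2=L$ and $D=c$. By
Proposition~\ref{prop:key}, $c=0$ in $Q$.

Now fix $(t_0,x_0)\in Q$. Proposition~\ref{prop:GO}, with $b(t_0,x_0)=1$ and
$\rho$ large, provides an element of $\cV^+$ that is nonzero at this point.
Since $\cV^+$ is a complex vector space, $v(t_0,x_0)$ can be any $\mu\in\C$.
Thus
\[
\sum_{\sigma+\beta=m}\sigma\,\tB_{\sigma\beta}(t_0,x_0)\,
\mu^{\sigma-1}\overline\mu^\beta=0\qquad\text{for all }\mu\in\C.
\]
The monomials are linearly independent and every $\sigma$ is at least $1$, so
all coefficients of $P$ vanish at $(t_0,x_0)$. The point was arbitrary, which
contradicts the choice of $m$. \qed

\appendix
\section{Domains with cavities}\label{sec:cavities}

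\subsection{Unique continuation from infinity}
The following lemma is a standard consequence of a Carleman estimate; see
\cite{IsakovCarleman,EKPV}. We include the computation.

\begin{lemma}\label{lem:carleman}
Let $r_0>0$, and let $w$ be a smooth solution of $Lw=0$ in
$X=(0,T)\times\{|x|>r_0\}$ with bounded support. Then $w=0$.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)\in X$ and $r_0<r_1<r_2<|x_0|$. Put
$\varphi=|x|^2-\gamma(t-t_0)^2$, with $\gamma$ so large that
$\supp w\cap\{\varphi\ge r_1^2\}$ is compact in $X$. Then
$e^{\tau\varphi}(i\p_t+\Delta)e^{-\tau\varphi}=Z_++Z_-$, where
\[
Z_+=i\p_t+\Delta+4\tau^2|x|^2,\qquad
Z_-=-i\tau\p_t\varphi-4\tau x\cdot\nabla-2n\tau
\]
are symmetric and antisymmetric, respectively. Their commutator is
$-8\tau\Delta+32\tau^3|x|^2-2\gamma\tau$. For $g\in C_c^\infty(X)$ and large
$\tau$ it follows, with norms in $L^2(X)$, that
\[
\|(Z_++Z_-)g\|^2\ge\langle[Z_+,Z_-]g,g\rangle
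\ge\tau\big(\|\nabla g\|^2+\tau^2\||x|g\|^2\big).
\]
The right side absorbs the contribution of $R$, since
$\|e^{\tau\varphi}Re^{-\tau\varphi}g\|\lesssim\|\nabla g\|+\tau\||x|g\|$. Hence
$\|e^{\tau\varphi}h\|\le\|e^{\tau\varphi}Lh\|$ for $h\in C_c^\infty(X)$ and
large $\tau$.

Take $h=\chi(\varphi)w$, where $\chi$ is smooth, equal to $0$ below $r_1^2$ and
to $1$ above $r_2^2$. Then $Lh$ is supported in $\{\varphi\le r_2^2\}$, so
$\|e^{\tau(\varphi-r_2^2)}h\|$ stays bounded as $\tau\to\infty$. Therefore $w=0$
where $\varphi>r_2^2$, and in particular at $(t_0,x_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cavities}}
It suffices to derive \eqref{identity} from \eqref{invisible} under the new
assumption. Call a component $S$ of $\p\Omega$ \emph{good} if, for every
$v\in\cV_1^+$, the function $G_2Dv$ vanishes over the component of $\cO$
containing $S$. Call it \emph{bad} otherwise. The outer boundary is good by
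Lemma~\ref{lem:holmgren}(b). Since $G_2Dv=0$ on $\Sigma$, the integration by
parts in Lemma~\ref{lem:identity} proves \eqref{identity} for all $z$ that
vanish over the bad components. We show that there are none. Suppose otherwise,
and let $K=\{|x|\le r_0\}$ be the smallest ball about the origin containing all
of them.

\textbf{Step 1: $D=0$ outside $K$.}
If $b$ is supported in $\{|y|>r_0\}$, the solution $z$ of
Proposition~\ref{prop:GO} vanishes over the bad components, so \eqref{identity}
applies. As in Proposition~\ref{prop:key}, we get $I(t,y)\in2\pi\mathbb Z$ for
$|y|>r_0$. Moving $y$ radially to infinity shows that $I(t,y)=0$ there. Thus the
form $\alpha=\tA(t,x)\cdot dx$ has zero integral along every line missing $K$.

On a two-dimensional plane missing $K$, the Fourier argument of
Proposition~\ref{prop:key} then shows that the restriction of $d\alpha$
vanishes. Because $n\ge3$, such planes through a given point outside $K$ form a
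nonempty open family. Hence $d\alpha=0$ outside $K$. Together with
$\nabla\cdot\tA=0$, this makes $\tA(t,\cdot)$ harmonic outside $K$. Having
compact support, it vanishes there.

Consequently $D=c$ outside $K$, and $\psi_1=\psi_2$ on $\supp b$. Over $K$ we
have $Dv=O(1)$ and $z=O(\rho^{-1})$. The limit of \eqref{identity} is therefore
$\int_Qc|b|^2\,dx\,dt=0$, so $c$ has zero integral along every line missing $K$.
Applying the Fourier argument in the same planes gives $c=0$ outside $K$.

\textbf{Step 2: a contradiction.}
Let $v\in\cV_1^+$ and $w=G_2Dv$. Every point of $\p\Omega\setminus K$ lies on a
good component. So $w$ extends by zero to a smooth solution of $L_2w=0$ outside
$K$, with bounded support. By Lemma~\ref{lem:carleman}, $w=0$ outside $K$.

Some bad component $S$ touches $\p K$, say at $x_0$. It is not the outer
boundary, so it bounds a cavity, and this cavity lies in $K$. The points outside
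$K$ that are close to $x_0$ therefore belong to $\Omega$, and to the component
of $\cO$ containing $S$. By Lemma~\ref{lem:holmgren}(a), $w$ vanishes over that
component. As $v$ was arbitrary, $S$ is good, a contradiction. \qed

\end{document}
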